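\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\de}{\partial_{\mathrm{e}}}
\newcommand{\ess}{\boldsymbol{S}}
\newcommand{\GG}{\boldsymbol{G}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{examplepf}[theorem]{Example}
\newtheorem*{GH}{The Goodearl--Handelman Representation Theorem}

\theoremstyle{definition}
\newtheorem{parag}[theorem]{}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}

\begin{document}

\title[Arithmetic simplexes]
{Arithmetic simplexes and the classification of
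norm-complete dimension groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We classify Archimedean norm-complete dimension groups with order-unit. Their category is dual to that of Choquet simplexes whose extreme points carry degrees, subject to one topological condition. The proof rests on a solvability criterion for arbitrary finite systems of integral linear inequalities with concave lower semicontinuous right-hand sides. The metrizable simplexes of this kind classify the rank completions of countable-dimensional ultramatricial algebras and the uniform tracial completions of unital AF algebras. We also solve two problems of F.~Wehrung: the special sentences valid in these groups, taken together with their spaces of affine functions, form a decidable set, and the axiom SD fails for their monoids of intervals.
\end{abstract}

\maketitle

\section*{Introduction}

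The study of dimension groups through their state spaces depends on the following result (see \cite{GH80}, or \cite[Theorems 10.17, 13.5 and 15.7]{Good86}).

\begin{GH}
Let $(G,u)$ be a nonzero dimension group with order-unit. Its state space $S$ is a Choquet simplex, and the natural image of $G$ is norm-dense in the group
\[
\{f\in\Aff(S)\colon f(s)\in s[G]\text{ for every discrete }s\in\de S\}.
\]
If $G$ is Archimedean and norm-complete, then the natural map is an isomorphism of ordered groups from $G$ onto this group.
\end{GH}

An Archimedean norm-complete dimension group is therefore determined by a simplex and by the \emph{degrees} of its extreme points, where $s$ has degree $m$ if $s[G]=\frac1m\ZZ$, and degree $\infty$ if $s[G]$ is dense. Two questions remain. Which simplexes with degrees occur? And when does a problem that can be solved at each extremal state have a solution in $G$?\smallskip

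For lattice-ordered groups, that is, when $\de S$ is compact, the first question was settled by M.~Abbadini, V.~Marra and L.~Spada \cite{AMS}, through a Urysohn Lemma for what they call arithmetic spaces. Without a lattice order, extremal states may converge to a non-extremal one, and their degrees then constrain its barycentric coordinates.

The second question has been studied for one unknown $y$ and two inequalities $p\leq y\leq q$, with $p$ convex upper semicontinuous and $q$ concave lower semicontinuous. K.~R.~Goodearl treated strict inequalities \cite[Theorem 13.5]{Good86}. F.~Wehrung treated the case where $p$ and $q$ have their finite values in $s[G]$ at each discrete extremal state $s$, and showed that pointwise solvability is not sufficient in general \cite[Theorem 2.11, Examples 2.8 and 2.12]{Wehr97}. He asked whether the \emph{special sentences} true in all pairs $(\Aff(S),G)$ can be recognized by an algorithm \cite[Problem 1]{Wehr97}. These are the sentences which assert that one finite linear system implies the solvability of another.\smallskip

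We answer both questions. Given a Choquet simplex with degrees, let $Z_m$ be the set of points
\[
\frac1m\sum_i\deg(s_i)\,s_i,\qquad\text{where the $s_i$ are extreme and }\sum_i\deg(s_i)=m.
\]
Our main result (Theorem~\ref{T:Duality}) is that the degrees come from a dimension group if and only if every $Z_m$ is closed and totally disconnected, and that this correspondence is a duality of categories. No countability assumption is needed. The Stone duality (all degrees $1$), the Kadison duality for simplexes (all degrees $\infty$) and the duality of \cite{AMS} are restrictions of it.

The proof goes through Theorem~\ref{T:System}, which gives a necessary and sufficient condition for the solvability of any finite system of inequalities in any finite number of unknowns. This theorem also yields the algorithm asked for by Wehrung (Theorem~\ref{T:Decide}). The second problem of \cite{Wehr97} has a negative answer, given by the short Example~\ref{E:SD}.\smallskip

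Norm-complete groups are closely tied to metrically complete regular rings \cite{Good82}. In Theorem~\ref{T:Algebras} we show that the metrizable simplexes satisfying the condition above are a complete set of invariants for the rank completions of ultramatricial algebras of countable dimension, and also for the uniform tracial completions of unital AF algebras. For a single point of degree $\infty$, the first statement is the uniqueness of von Neumann's continuous factor (see \cite{AC18}). When all degrees are infinite, the second belongs to the classification in \cite{Ozawa,CCEGSTW}. Here finite-dimensional representations of all sizes are allowed, and they may accumulate in any way compatible with the condition. We do not treat completions of more general algebras; see Problem~\ref{Pb:Local}.

\section*{Notation and Terminology}

Our reference for ordered groups is \cite{Good86}, and for convexity \cite{Alf71}. We put $\NN=\{1,2,\ldots\}$, and give $\RR^k$ the maximum norm.

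A \emph{dimension group} is a directed, unperforated partially ordered abelian group with the Riesz interpolation property. Groups with order-unit are assumed to be nonzero. We write $\ess(G,u)$ for the state space of $(G,u)$ and $\phi\colon G\to\Aff(\ess(G,u))$ for the natural map. The norm of $x\in G$ is the supremum norm of $\phi(x)$.\smallskip

Simplexes are nonempty compact Choquet simplexes. The extreme boundary of $K$ is $\de K$, and $\Aff(K)$ is the space of affine continuous real functions on $K$. All measures are Radon measures.

A \emph{barrier} on $K$ is a concave lower semicontinuous function from $K$ to $\RR\cup\{+\infty\}$. Barriers are bounded below. They are closed under finite sums, finite minima, and multiplication by positive scalars. If $F$ is a closed face of $K$ and $f\in\Aff(F)$, then the function equal to $f$ on $F$ and to $+\infty$ elsewhere is a barrier, which we denote by $f^{F}$.

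\section{Preliminaries; arithmetic simplexes}

\begin{parag}\label{Pa:Choquet}
We use the following classical facts about a simplex $K$; see \cite[Chapters I and II]{Alf71}.
\begin{itemize}
\item[(a)] (Bauer) A barrier which is nonnegative on $\de K$ is nonnegative on $K$. This holds for every compact convex set.
\item[(b)] (Edwards) If $-p$ and $q$ are barriers and $p\leq q$, then $p\leq f\leq q$ for some $f\in\Aff(K)$.
\item[(c)] (Choquet, Meyer, Mokobodzki) Each point of $K$ is the barycenter of a unique maximal probability measure. The maximal measures form a convex cone, which contains every positive measure carried by a Borel subset of $\de K$. In particular, $\de K$ is affinely independent.
\end{itemize}
If $(G,u)$ is a dimension group with order-unit, then $\QQ\cdot\phi[G]$ is dense in $\Aff(\ess(G,u))$, and $x\geq0$ whenever $\phi(x)$ is strictly positive \cite[Theorem 7.9 and Corollary 4.13]{Good86}.
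\end{parag}

\begin{definition}\label{D:Arith}
Let $K$ be a simplex and let $\deg\colon\de K\to\NN\cup\{\infty\}$ be a function. For $m\in\NN$, let $Z_m=Z_m(K)$ be the set of all points
\begin{equation}\label{Eq:Zm}
\frac1m\sum_{i=1}^n\deg(s_i)\,s_i,
\end{equation}
where $s_1,\ldots,s_n\in\de K$, not necessarily distinct, satisfy $\sum_i\deg(s_i)=m$. We call $(K,\deg)$ an \emph{arithmetic simplex} if every $Z_m$ is closed and totally disconnected (possibly empty).

A \emph{morphism} from $L$ to $K$ is an affine continuous map sending $Z_m(L)$ into $Z_m(K)$ for all $m$.

For $s\in\de K$, put $\RR_s=\frac1{\deg(s)}\ZZ$ if $\deg(s)$ is finite, and $\RR_s=\RR$ otherwise. Finally, put
\[
\GG(K)=\{f\in\Aff(K)\colon f(s)\in\RR_s\text{ for all }s\in\de K\}.
\]
\end{definition}

\begin{parag}\label{Pa:Dm}
Let $E_m$ be the set of extreme points of degree $m$. Let $D_m$ be the set of points \eqref{Eq:Zm} with $n\geq2$. It is the range of the map
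\[
\sigma_m\colon\bigsqcup_{0<i<m}(Z_i\times Z_{m-i})\to K,\qquad
(x,x')\mapsto\frac im\,x+\frac{m-i}m\,x'.
\]
If the point \eqref{Eq:Zm} is extreme, then it equals each $s_i$. Thus an extreme point belongs to $Z_m$ if and only if its degree divides $m$, and $Z_m$ is the disjoint union of $D_m$ and $E_m$. In an arithmetic simplex, $D_m$ is compact and $E_m$ is Borel.
\end{parag}

The next result is a form, with multiplicities, of the known decomposition of discrete states into extremal ones (see \cite{GH80,Good86}).

\begin{proposition}\label{P:Necessary}
Let $(G,u)$ be a dimension group with order-unit, and give $S=\ess(G,u)$ the degrees defined in the Introduction. Then
\[
Z_m=\{s\in S\colon s[G]\subseteq\tfrac1m\ZZ\}\qquad(m\in\NN),
\]
and $S$ is an arithmetic simplex.
\end{proposition}

\begin{proof}
The states \eqref{Eq:Zm} take their values in $\frac1m\ZZ$. Conversely, suppose that $t=ms$ is integer-valued. Let $H$ be the ideal generated by $\{x\in G^+\colon t(x)=0\}$. Then $G/H$ is an interpolation group with order-unit, and $t$ maps its nonzero positive elements into $\NN$. Hence its positive cone satisfies the descending chain condition, so that $G/H\cong\ZZ^n$ with the product order \cite[Corollary 3.14]{Good86}.

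Let $\pi_1,\ldots,\pi_n\colon G\to\ZZ$ be the coordinate maps. A state dominated by a multiple of $\pi_i$ vanishes on $H$ and on the other coordinates. Thus $s_i=\pi_i/\pi_i(u)$ is extremal, of degree $\pi_i(u)$. Now $t$ is a sum of maps $\pi_i=\deg(s_i)s_i$, with repetitions, and $t(u)=m$. Therefore $s\in Z_m$.

The description just obtained shows that $Z_m$ is closed. Its points are separated by the continuous functions $\phi(x)$, which have discrete range on $Z_m$. So it is totally disconnected.
\end{proof}

\begin{example}
Let $0<\alpha<1$. Consider the simplex with extreme points $s,t,s_1,s_2,\ldots$, where $s_n$ converges to $\alpha s+(1-\alpha)t$. Put $\deg(s)=\deg(t)=1$. All the sets $Z_m$ are countable. They are all closed if and only if $d\alpha\in\ZZ$ for every finite degree $d$ taken by infinitely many $s_n$. The extreme boundary is discrete for every $\alpha$, so the condition of Definition~\ref{D:Arith} cannot be read from the degrees and the topology of $\de K$.
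\end{example}

\section{Systems of linear inequalities over an arithmetic simplex}

Throughout this section, $K$ is an arithmetic simplex. At this stage we do not even know that $\GG(K)$ separates the points of $K$.

The first two lemmas are elementary cases of, respectively, Lazar's selection theorem \cite{Lazar} and the proximity theorem of Cook, Gerards, Schrijver and Tardos \cite{CGST}. We prove them in the form that we need.

\begin{lemma}\label{L:Real}
Let $\ell_1,\ldots,\ell_r$ be linear forms on $\RR^k$ and let $q_1,\ldots,q_r$ be barriers. Suppose that for each $s\in\de K$ there is $v\in\RR^k$ with $\ell_j(v)\leq q_j(s)$ for all $j$. Then there is $y\in\Aff(K)^k$ with $\ell_j(y)\leq q_j$ for all $j$.
\end{lemma}

\begin{proof}
For $k=0$ this is \ref{Pa:Choquet}(a). For $k>0$ we use Fourier--Motzkin elimination. After scaling, $\ell_j(v',v_k)=\ell'_j(v')+c_jv_k$ with $c_j\in\{-1,0,1\}$. The induction hypothesis gives $y'\in\Aff(K)^{k-1}$ such that
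\[
\ell'_j(y')\leq q_j\quad(c_j=0),\qquad
(\ell'_i+\ell'_j)(y')\leq q_i+q_j\quad(c_i=1,\ c_j=-1).
\]
By \ref{Pa:Choquet}(b), there is $y_k\in\Aff(K)$ with
\[
\max_{c_j=-1}\bigl(\ell'_j(y')-q_j\bigr)\leq y_k\leq
\min_{c_i=1}\bigl(q_i-\ell'_i(y')\bigr).\qedhere
\]
\end{proof}

\begin{lemma}\label{L:Prox}
Let $\ell=(\ell_1,\ldots,\ell_r)$ be linear forms on $\RR^k$ with integer coefficients. There is a constant $C\geq1$ with the following property. Let $b\in(\ZZ\cup\{+\infty\})^r$ be such that $\ell(v)\leq b$ has a solution in $\ZZ^k$, and let $w\in\RR^k$ satisfy $\ell_j(w)\leq b_j+1$ for all $j$. Then $\ell(v)\leq b$ has a solution $v\in\ZZ^k$ with $\|v-w\|<C$.
\end{lemma}

\begin{proof}
Let $\beta-1$ be the sum of the absolute values of all coefficients of $\ell$. Let $B$ be the set of those $c\in\ZZ^r$, with all coordinates at least $-\beta$, for which $\ell(v)\leq c$ has an integer solution. By Dickson's Lemma, $B$ has finitely many minimal elements. Choose an integer solution $v_c$ for each minimal $c$, and take $C\geq1$ larger than all the numbers $\|v_c\|+1$.

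Given $b$ and $w$, let $w_0\in\ZZ^k$ with $\|w-w_0\|\leq1$. All coordinates of $b-\ell(w_0)$ are at least $-\beta$. Replacing the infinite ones by large integers, we obtain an element of $B$. Hence $b-\ell(w_0)\geq c$ for some minimal $c$, and $v=w_0+v_c$ is as required.
\end{proof}

Fix $m\in\NN$ and put $X=Z_1\cup\cdots\cup Z_m$. Call a continuous real function $y$ on $X$ \emph{additive} if
\[
y\Bigl(\frac{ix+jx'}{i+j}\Bigr)=\frac{iy(x)+jy(x')}{i+j}
\qquad(x\in Z_i,\ x'\in Z_j,\ i+j\leq m).
\]
The next lemma adapts Effros' treatment of dilated sets \cite{Effros}.

\begin{lemma}\label{L:Face}
The closed convex hull $F$ of $X$ is a face of $K$, and every additive function on $X$ extends to an element of $\Aff(F)$.
\end{lemma}

\begin{proof}
We may assume that $X\neq\emptyset$.\smallskip

\noindent{\bf Claim.} {\sl For every positive measure $\mu$ on $X$, there is a maximal measure $\mu'$, carried by $X$, which gives every additive function the same integral as $\mu$.}\smallskip

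\noindent{\it Proof of Claim.} It suffices to treat a measure carried by some $Z_n$, and we use induction on $n\leq m$. The restriction of $\mu$ to $E_n$ is maximal by \ref{Pa:Choquet}(c). Since $\sigma_n$ is a continuous map from a compact space onto $D_n$, the restriction of $\mu$ to $D_n$ is the image of a sum of positive measures $\nu_i$ on the spaces $Z_i\times Z_{n-i}$. Let $\nu'_i$ and $\nu''_i$ be the marginals of $\nu_i$. On additive functions, this restriction agrees with
\[
\sum_{0<i<n}\Bigl(\frac in\,\nu'_i+\frac{n-i}n\,\nu''_i\Bigr),
\]
and the induction hypothesis applies to each marginal.\qed~Claim.\smallskip

Elements of $\Aff(K)$ restrict to additive functions, so $\mu$ and $\mu'$ agree on $\Aff(K)$. Each $x\in F$ is the barycenter of a probability measure on $X$. By the Claim, the maximal measure of $x$ is carried by $X$. If $x$ is a proper convex combination of $x'$ and $x''$, then this measure is the same combination of the maximal measures of $x'$ and $x''$. These are therefore carried by $X$, so that $x',x''\in F$. Thus $F$ is a face.

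Now let $y$ be additive. Let $\mu_1$, $\mu_2$ be positive measures on $X$ which agree on $\Aff(K)$. Then $\mu'_1=\mu'_2$ by uniqueness of maximal measures, whence $\int y\,d\mu_1=\int y\,d\mu_2$. By the Hahn--Banach Theorem, $y$ is the uniform limit on $X$ of a sequence in $\Aff(K)$. An element of $\Aff(K)$ has the same supremum norm on $F$ as on $X$, so the sequence converges uniformly on $F$.
\end{proof}

\begin{definition}\label{D:System}
A barrier $a$ is \emph{integral} if $a(s)\in\RR_s\cup\{+\infty\}$ for all $s\in\de K$. A \emph{system} is a finite family $(\ell_j,q_j,a_j)_{j\leq r}$, where $\ell_j$ is a linear form on $\RR^k$ with integer coefficients, $q_j$ is a barrier, and $a_j\leq q_j$ is an integral barrier.

A vector $v\in\RR^k$ is \emph{good} at a point $x\in K$ if, for each $j$,
\[
\text{either}\quad\ell_j(v)<q_j(x)\quad\text{or}\quad\ell_j(v)\leq a_j(x).
\]
The system is \emph{locally solvable} if the following hold.
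\begin{itemize}
\item[(i)] At each $s\in\de K$ of finite degree, some $v\in\RR_s^k$ is good.
\item[(ii)] At each $s\in\de K$ of infinite degree, some $v\in\RR^k$ satisfies $\ell_j(v)\leq q_j(s)$ for all $j$.
\end{itemize}
A \emph{solution} is a tuple $y\in\Aff(K)^k$ with $\ell_j(y)\leq q_j$ for all $j$.
\end{definition}

So $a_j$ marks the points of finite degree at which the $j$-th inequality is allowed to be an equality. Every barrier lies above some integer constant, which can always serve as $a_j$.

\begin{lemma}\label{L:Partial}
For every $m\in\NN$, a locally solvable system has a solution $y$ such that, for each $s\in\de K$ of degree at most $m$, the vector $y(s)$ lies in $\RR_s^k$ and is good at $s$.
\end{lemma}

\begin{proof}
We need two properties of good vectors.\smallskip

\noindent{\bf Claim 1.} {\sl Let $v_i$ be good at $x_i$, and let $\alpha_i>0$ with $\sum_i\alpha_i=1$. Then $v=\sum_i\alpha_iv_i$ is good at $x=\sum_i\alpha_ix_i$.}\smallskip

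\noindent{\it Proof of Claim.} Fix $j$. We have $\ell_j(v_i)\leq q_j(x_i)$ for all $i$. If one of these inequalities is strict, then $\ell_j(v)<q_j(x)$ by concavity of $q_j$. Otherwise $\ell_j(v_i)\leq a_j(x_i)$ for all $i$, and $\ell_j(v)\leq a_j(x)$ by concavity of $a_j$.\qed~Claim 1.\smallskip

\noindent{\bf Claim 2.} {\sl If $v\in\frac1n\ZZ^k$ is good at $x$, then $x$ has a neighborhood $U$ such that $v$ is good at every point of $U\cap E_n$.}\smallskip

\noindent{\it Proof of Claim.} An inequality $\ell_j(v)<q_j(x)$ persists near $x$, by lower semicontinuity. If $\ell_j(v)\leq a_j(x)$, then $a_j>\ell_j(v)-\frac1n$ near $x$. At a point of $E_n$ this implies $a_j\geq\ell_j(v)$, because $a_j$ is integral.\qed~Claim 2.\smallskip

By induction on $n\leq m$, we choose good values $y(s)\in\frac1n\ZZ^k$ for $s\in E_n$. Since $\de K$ is affinely independent, the values chosen at any stage extend affinely to the convex hull of the points treated so far. We require this extension to be continuous on $Z_n$.

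Suppose that this has been done for all degrees less than $n$. Then $y$ is defined on $D_n$. It is continuous there, because $y\circ\sigma_n$ is continuous and $\sigma_n$ is a quotient map onto $D_n$. Its values on $D_n$ lie in $\frac1n\ZZ^k$ by \eqref{Eq:Zm}, so it is locally constant on $D_n$. These values are good by Claim~1.

For $x\in D_n$, put $v_x=y(x)$. For $x\in E_n$, let $v_x\in\frac1n\ZZ^k$ be any vector which is good at $x$. The space $Z_n$ is compact and totally disconnected, and $D_n$ is closed in it. Hence each $x\in Z_n$ has a clopen neighborhood $U_x$ in $Z_n$ such that $y=v_x$ on $U_x\cap D_n$ and, by Claim~2, $v_x$ is good on $U_x\cap E_n$. Take a finite clopen partition of $Z_n$ subordinate to the sets $U_x$, and define $y$ on each piece to be the corresponding $v_x$. This extends $y$ from $D_n$ to $Z_n$, and completes the induction.

The coordinates of $y$ are now additive functions on $X=Z_1\cup\cdots\cup Z_m$. By Lemma~\ref{L:Face}, $y$ extends to a tuple $f\in\Aff(F)^k$, where the closed convex hull $F$ of $X$ is a face. The inequalities $\ell_j(f)\leq q_j$ hold on $X$, which contains $\de F$ by Milman's Theorem. So they hold on $F$ by \ref{Pa:Choquet}(a). Adjoin to the inequalities of the system the conditions
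\[
y_i\leq(f_i)^F,\qquad -y_i\leq(-f_i)^F\qquad(1\leq i\leq k).
\]
The enlarged family has a real solution at every extreme point $s$: take $f(s)$ if $s\in F$, and use local solvability otherwise. Lemma~\ref{L:Real} gives a solution which agrees with $f$ on $F$.
\end{proof}

We next show that such a partial solution can be retained, up to a small error, while the remaining degrees are treated.

\begin{lemma}\label{L:Step}
Consider a locally solvable system, and let $\varepsilon>0$. There is a solution $f$ with the following properties.
\begin{itemize}
\item[\rm (a)] $f(s)\in\RR_s^k$ whenever $\deg(s)\leq1/\varepsilon$.
\item[\rm (b)] The system remains locally solvable after adjoining the inequalities $y_i\leq f_i+\varepsilon$ and $-y_i\leq-f_i+\varepsilon$, for $1\leq i\leq k$, each with a constant integral barrier.
\end{itemize}
\end{lemma}

\begin{proof}
Let $C$ be given by Lemma~\ref{L:Prox} for the forms of the system. Choose an integer $m\geq C/\varepsilon$, and let $f$ be the solution given by Lemma~\ref{L:Partial}. Then (a) holds.

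For (b), the vector $f(s)$ serves at the extreme points whose degree is infinite or at most $m$. Let $s$ have finite degree $d>m$. Put
\[
b_j=\max\{\lceil d\,q_j(s)\rceil-1,\ d\,a_j(s)\}\in\ZZ\cup\{+\infty\}.
\]
For $v\in\ZZ^k$, the vector $v/d$ is good at $s$ if and only if $\ell(v)\leq b$. So the latter inequalities have an integer solution. Moreover, $w=d\,f(s)$ satisfies $\ell_j(w)\leq d\,q_j(s)\leq b_j+1$. By Lemma~\ref{L:Prox}, there is a good vector $v/d$ with $\|v/d-f(s)\|<C/d<\varepsilon$. It satisfies the new inequalities strictly, so it is good for the enlarged system.
\end{proof}

\begin{theorem}\label{T:System}
Let $K$ be an arithmetic simplex, let $\ell_1,\ldots,\ell_r$ be linear forms on $\RR^k$ with integer coefficients, and let $q_1,\ldots,q_r$ be barriers on $K$. The following are equivalent:
\begin{itemize}
\item[\rm (i)] There is $y\in\GG(K)^k$ such that $\ell_j(y)\leq q_j$ for all $j$;
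\item[\rm (ii)] There are integral barriers $a_j\leq q_j$ such that the system $(\ell_j,q_j,a_j)_{j\leq r}$ is locally solvable.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) Take $a_j=\ell_j(y)$.\smallskip

(ii)$\Rightarrow$(i) Apply Lemma~\ref{L:Step} repeatedly, with $\varepsilon=2^{-n}$ at the $n$-th step, each time to the enlarged system produced by the previous step. We obtain solutions $f^{(n)}$ of the original system such that $\|f^{(n+1)}-f^{(n)}\|\leq2^{-n}$, and $f^{(n)}(s)\in\RR_s^k$ whenever $\deg(s)\leq2^n$. Their uniform limit is a solution. It belongs to $\GG(K)^k$, since each $\RR_s$ is closed.
\end{proof}

Taking $a_j=q_j$, we obtain a local-global principle.

\begin{corollary}\label{C:LocGlob}
Suppose in addition that all the $q_j$ are integral. Then the inequalities $\ell_j(y)\leq q_j$ have a solution in $\GG(K)^k$ if and only if, for each $s\in\de K$, the inequalities $\ell_j(v)\leq q_j(s)$ have a solution in $\RR_s^k$.\qed
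\end{corollary}

When $K$ is the state space of a given group, the case $k=1$, $\ell_1(v)=v$, $\ell_2(v)=-v$ is \cite[Theorem 2.11]{Wehr97}.

\section{The duality; completions of ultramatricial and AF algebras}

\begin{theorem}\label{T:Duality}
For every arithmetic simplex $K$, $(\GG(K),1)$ is an Archimedean norm-complete dimension group with order-unit, and evaluation is a degree-preserving affine homeomorphism from $K$ onto its state space.

The functors $\GG$ and $\ess$ form a dual equivalence between arithmetic simplexes and Archimedean norm-complete dimension groups with order-unit, with the unit-preserving positive homomorphisms as morphisms.
\end{theorem}

\begin{proof}
Put $G=\GG(K)$. It is a closed subgroup of $\Aff(K)$ containing $1$, with the induced order. So it is directed, unperforated, Archimedean and norm-complete. If $f_1,f_2\leq g_1,g_2$ in $G$, then Corollary~\ref{C:LocGlob}, applied to the inequalities $y\leq g_i$ and $-y\leq-f_i$, gives an interpolant in $G$. Hence $G$ is a dimension group.

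Let $f\in\Aff(K)$ and $n\in\NN$. Every open interval of length $2$ contains an integer. Thus Theorem~\ref{T:System}, with constant barriers $a_j$, gives $y\in G$ such that $nf-1\leq y\leq nf+1$. It follows that $\QQ\cdot G$ is dense in $\Aff(K)$. Consequently every state of $G$ extends uniquely to a state of $\Aff(K)$, and so is the evaluation at a unique point of $K$. The evaluation map from $K$ to $\ess(G,1)$ is thus an affine continuous bijection, hence a homeomorphism.

Let $s\in\de K$ and $v\in\RR_s$. The barriers $v^{\{s\}}$ and $(-v)^{\{s\}}$ are integral, so Corollary~\ref{C:LocGlob} gives $y\in G$ with $y(s)=v$. Therefore $s[G]=\RR_s$, and degrees are preserved.

In the other direction, $\ess(G,u)$ is an arithmetic simplex by Proposition~\ref{P:Necessary}. When $G$ is Archimedean and norm-complete, $\phi$ is an isomorphism onto $\GG(\ess(G,u))$ by the Representation Theorem.

It remains to consider morphisms. Elements of $\GG(K)$ map $Z_m(K)$ into $\frac1m\ZZ$, so composition with a morphism $L\to K$ sends $\GG(K)$ into $\GG(L)$. By the description of $Z_m$ in Proposition~\ref{P:Necessary}, a unit-preserving positive homomorphism induces a morphism of the state spaces. The two isomorphisms above are given by evaluation, hence they are natural.
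\end{proof}

\begin{parag}\label{Pa:Rings}
We turn to rings. A \emph{matricial algebra} over a field is a finite product of full matrix algebras over that field. Let $R$ be the union of an increasing sequence of nonzero matricial algebras $R_n$ with a common unit. We call such an $R$ \emph{ultramatricial}. Put $(G,u)=(K_0(R),[R])$, and let $K(R)$ be the arithmetic simplex $\ess(G,u)$. Its points are the pseudo-rank functions of $R$. For $x\in R$, put
\[
\rho(x)=\phi([xR])\in\GG(K(R)),\qquad |x|=\|\rho(x)\|.
\]
Then $|x+y|\leq|x|+|y|$ and $|xy|\leq\min\{|x|,|y|\}$. The \emph{rank completion} $\widehat R$ is the Hausdorff completion of $R$ for $|\cdot|$. This is the $N^*$-completion of \cite{Good82}.

In the \emph{$*$-case}, the $R_n$ are finite-dimensional C*-algebras, all homomorphisms preserve the involution, and conjugations are by unitaries. The norm closure $A$ of $R$ is then a unital AF algebra with trace simplex $K(R)$. An extreme trace has degree $m$ exactly when it is the normalized trace of an irreducible representation of dimension $m$. Put $\|x\|_2=\sup_\tau\tau(x^*x)^{1/2}$, the supremum being over all tracial states. The \emph{uniform tracial completion} $\overline A$ is the C*-algebra of norm-bounded $\|\cdot\|_2$-Cauchy sequences in $A$, modulo the $\|\cdot\|_2$-null ones. Its unit ball is $\|\cdot\|_2$-complete; see \cite{Ozawa,CCEGSTW}. For $x\in R$ we have
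\begin{equation}\label{Eq:Two}
\|x\|_2\leq\|x\|\cdot|x|^{1/2}.
\end{equation}
\end{parag}

In the next lemma, algebra homomorphisms need not preserve the unit.

\begin{lemma}\label{L:ExUn}
Let $B$ be a matricial algebra and let $\varepsilon>0$.
\begin{itemize}
\item[\rm (a)] For each unit-preserving positive homomorphism $\alpha$ from $K_0(B)$ to $\GG(K(R))$, there is a homomorphism $\psi\colon B\to R$ such that $\|\rho(\psi(x))-\alpha([xB])\|\leq\varepsilon$ for all $x\in B$.
\item[\rm (b)] There is $\delta>0$, depending only on $B$ and $\varepsilon$, with the following property. If homomorphisms $\psi,\psi'\colon B\to R$ satisfy $\|\rho(\psi(x))-\rho(\psi'(x))\|\leq\delta$ for all $x\in B$, then there is a unit $w$ of $R$ such that $|w\psi(x)w^{-1}-\psi'(x)|\leq\varepsilon$ for all $x\in B$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $B=\prod_iM_{n_i}$ and $n=\sum_in_i$. Up to conjugacy, homomorphisms from $B$ to $R$ correspond to tuples of multiplicities $g_i\in G^+$ with $\sum_in_ig_i\leq u$. Finitely many inequalities in $G$ always lift to some simplicial group $K_0(R_t)$, where we may take maxima and minima.

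Let $N$ be a large integer. If finitely many $x_i\in G$ satisfy $\phi(x_i)<1/N$ everywhere, then $Nx_i\leq u$. Taking the maximum of $0$ and the $x_i$ in some $K_0(R_t)$, we obtain $v\in G^+$ with $x_i\leq v$ for all $i$ and $Nv\leq u$.\smallskip

(a) Let $\alpha_i$ be the image of the $i$-th generator of $K_0(B)$. By the Representation Theorem, there are $f_i\in G$ with $\|\phi(f_i)-\alpha_i\|<1/(nN)$. Choose $v\geq0$ with $Nv\leq u$, lying above $\sum_in_if_i-u$ and above each $-f_i$. In a suitable $K_0(R_t)$ we have $f_i^+\leq f_i+v$, and thus $\sum_in_if_i^+\leq u+(n+1)v$. Put $g_i=(f_i-(n+1)v)^+\leq f_i^+$. In each coordinate, either all the $g_i$ vanish, or one of them equals $f_i^+-(n+1)v$. Hence $\sum_in_ig_i\leq u$. Moreover, $\|\phi(g_i)-\alpha_i\|\leq(n+2)/N$. A homomorphism with multiplicities $g_i$ is as required, once $n(n+2)/N\leq\varepsilon$.\smallskip

(b) Take $\delta<1/N$, and let $g_i$, $g'_i$ be the multiplicities of $\psi$, $\psi'$. Choose $v\geq0$ with $Nv\leq u$ and $\pm(g_i-g'_i)\leq v$. Work in an algebra $R_t$ which contains both ranges and in whose $K_0$-group these inequalities hold. Each of $\psi$, $\psi'$ is the orthogonal sum of a homomorphism with multiplicities $\min\{g_i,g'_i\}$ and a homomorphism with multiplicities at most $v$. The two first summands are conjugate by a unit $w$. Thus $|w\psi(x)w^{-1}-\psi'(x)|\leq2n/N$ for all $x$.
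\end{proof}

\begin{theorem}\label{T:Algebras}
Let $R$ and $R'$ be ultramatricial algebras over the same field.
\begin{itemize}
\item[\rm (a)] The algebras $\widehat R$ and $\widehat{R'}$ are isometrically isomorphic if and only if the arithmetic simplexes $K(R)$ and $K(R')$ are isomorphic.
\item[\rm (b)] In the $*$-case, there is a $\|\cdot\|_2$-isometric $*$-isomorphism from $\overline A$ onto $\overline{A'}$ if and only if $K(R)$ and $K(R')$ are isomorphic.
\item[\rm (c)] Over every field, and in the $*$-case, the arithmetic simplexes of the form $K(R)$ are exactly the metrizable ones.
\end{itemize}
\end{theorem}

\begin{proof}
We begin with the necessity in (a) and (b). By extension by continuity, $K(R)$ is the space of those pseudo-rank functions on $\widehat R$ that are dominated by $|\cdot|$. Among these, $Z_m$ consists of those with values in $\frac1m\ZZ$. Likewise, in the $*$-case $K(R)$ is the space of $\|\cdot\|_2$-continuous tracial states of $\overline A$. An extreme one has degree $m$ if and only if its GNS space, which is the same for $A$ and for $\overline A$, has dimension $m^2$.\smallskip

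For the sufficiency, identify $K(R)$ with $K(R')$. We use Elliott's intertwining method \cite{Ell76}, in approximate form. We construct matricial subalgebras $B_1\subseteq B_3\subseteq\cdots$ with union $R$ and $B_2\subseteq B_4\subseteq\cdots$ with union $R'$, taken from the defining sequences, and homomorphisms $\psi_i\colon B_i\to B_{i+1}$, such that
\begin{equation}\label{Eq:Zigzag}
\|\rho(\psi_i(x))-\rho(x)\|\leq\varepsilon_i,\qquad
|\psi_{i+1}\psi_i(x)-x|\leq2^{-i}\qquad(x\in B_i).
\end{equation}
Here $\varepsilon_i=\min\{2^{-i},\delta_i/2,\delta_{i-1}/2\}$, where $\delta_i$ is given by Lemma~\ref{L:ExUn}(b) for $B_i$ and $2^{-i}$, and $\delta_0=1$.

Lemma~\ref{L:ExUn}(a) gives $\psi_1$. Once $\psi_i$ and $B_{i+1}$ are chosen, it also gives $\psi_{i+1}$ satisfying the first inequality. Since $\varepsilon_i+\varepsilon_{i+1}\leq\delta_i$, Lemma~\ref{L:ExUn}(b) applies to $\psi_{i+1}\psi_i$ and the inclusion of $B_i$. So the second inequality holds after conjugating $\psi_{i+1}$. We then choose $B_{i+2}$ large enough.

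For $x\in B_i$, \eqref{Eq:Zigzag} gives
\begin{align*}
|\psi_{i+2}(x)-\psi_i(x)|
&\leq|\psi_{i+2}(x-\psi_{i+1}\psi_i(x))|
+|\psi_{i+2}\psi_{i+1}\psi_i(x)-\psi_i(x)|\\
&\leq2^{-i}+2^{-i-2}+2^{-i-1}<2^{1-i}.
\end{align*}
Thus the odd-numbered maps converge to a homomorphism $\Psi\colon R\to\widehat{R'}$, and the even-numbered maps to a homomorphism $\Psi'\colon R'\to\widehat R$. On $B_i$, the relevant limit is within $2^{2-i}$ of $\psi_i$. Both limits are isometric by \eqref{Eq:Zigzag}, so they extend to the completions. For $x\in R$ and large odd $i$, we have $|\Psi'\psi_i(x)-x|\leq2^{1-i}+2^{-i}$, whence $\Psi'\Psi(x)=x$. By symmetry, $\Psi$ and $\Psi'$ are mutually inverse. This proves (a).

In the $*$-case, the $\psi_i$ are contractive for the operator norm. By \eqref{Eq:Two}, the same sequences converge for $\|\cdot\|_2$, and define contractive $*$-homomorphisms $R\to\overline{A'}$ and $R'\to\overline A$. By \eqref{Eq:Zigzag}, these preserve the value of every trace on projections, hence on all elements. So they are $\|\cdot\|_2$-isometric. Every element of $\overline A$ is a $\|\cdot\|_2$-limit of a bounded sequence in $R$, and similarly for $\overline{A'}$. Therefore the two maps extend to the completions, and the estimate above shows that the extensions are mutually inverse. This proves (b).\smallskip

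(c) Since $K_0(R)$ is countable, $K(R)$ is metrizable. Conversely, let $K$ be a metrizable arithmetic simplex. By Theorem~\ref{T:Duality}, $\GG(K)$ is a separable dimension group. It has a countable dense subgroup $G$ containing $1$ and closed under a choice of interpolants. Then $G$ is a dimension group, and by density it has the same states and the same degrees as $\GG(K)$. Finally, every countable dimension group with order-unit is of the form $(K_0(R),[R])$, both over any field and in the $*$-case \cite{Ell76,EHS}.
\end{proof}

Goodearl \cite{Good77} and Blackadar \cite{Bl80} realized every metrizable simplex as a space of pseudo-rank functions and as a space of traces. We can now prescribe the finite-dimensional representations as well.

\begin{corollary}
Let $K$ be a metrizable simplex and let $\deg\colon\de K\to\NN\cup\{\infty\}$. The following are equivalent:
\begin{itemize}
\item[\rm (i)] $K$ is the trace simplex of a unital C*-algebra of real rank zero, in such a way that for each $m$ the extreme points of degree $m$ are the normalized traces of the irreducible representations of dimension $m$;
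\item[\rm (ii)] The same holds with a separable unital AF algebra;
\item[\rm (iii)] $(K,\deg)$ is an arithmetic simplex.
\end{itemize}
\end{corollary}

\begin{proof}
In view of Theorem~\ref{T:Algebras}(c), only (i)$\Rightarrow$(iii) needs a proof. Under (i), $Z_m$ is the set of normalized traces of unital representations on $\mathbb{C}^m$. These representations form a compact space for pointwise convergence, so $Z_m$ is closed. Projections span a dense subspace, and their traces at points of $Z_m$ lie in $\frac1m\ZZ$. Hence $Z_m$ is totally disconnected.
\end{proof}

\section{Special sentences}

A \emph{special sentence} has the form $(\forall\vec x)(\varphi\Rightarrow(\exists\vec y)\psi)$, with $\varphi$ and $\psi$ conjunctions of atomic formulas. As in \cite[Problem 1]{Wehr97}, we interpret such sentences in the structures $(\overline G,G,+,0,\leq)$, where $(G,u)$ is an Archimedean norm-complete dimension group with order-unit, $\overline G=\Aff(\ess(G,u))$, and $G$ is a unary predicate. We call these structures \emph{complete pairs}.

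\begin{parag}\label{Pa:Normal}
Each atomic formula $t\in G$ can be replaced by an equation between $t$ and a new variable ranging over $G$. Since $\overline G$ is a directed vector space with interpolation, Fourier--Motzkin elimination removes the existential variables that range over $\overline G$. So every special sentence is effectively equivalent, in complete pairs, to one of the form
\begin{equation}\label{Eq:Normal}
(\forall z\in G^n)(\forall\xi\in\overline G^{\,p})
\Bigl((z,\xi)\in P\Rightarrow(\exists y\in G^k)
\bigwedge_{j\leq r}\ell_j(y)\leq L_j(z,\xi)\Bigr).
\end{equation}
Here $\ell_j$ and $L_j$ are linear forms with integer coefficients, $P\subseteq\RR^n\times\RR^p$ is a rational polyhedral cone, and the condition $(z,\xi)\in P$ is meant pointwise.

A \emph{contact face} for $L_j$ is either the empty set, or a set
\[
\{(z,\xi)\in P\colon\lambda(z)=L_j(z,\xi)\},
\]
where $\lambda$ is a linear form on $\RR^n$ such that $\lambda(z)\leq L_j(z,\xi)$ throughout $P$. A nonempty contact face is a face of $P$. Fix a finite set of rational generators of $P$. A given face is a contact face exactly when some $\lambda$ equals $L_j$ at the generators in that face and is less than $L_j$ at the others. This is a finite rational linear system in $\lambda$. Hence the contact faces can be listed effectively, and $\lambda$ can always be taken rational.
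\end{parag}

\begin{theorem}\label{T:Decide}
For a sentence \eqref{Eq:Normal}, the following are equivalent:
\begin{itemize}
\item[\rm (i)] It holds in all complete pairs;
\item[\rm (ii)] It holds in all complete pairs with $G$ countable and norm-discrete;
\item[\rm (iii)] There are contact faces $F_j$ for $L_j$ such that, for each $w\in P\cap(\ZZ^n\times\RR^p)$, some $v\in\ZZ^k$ satisfies $\ell_j(v)\leq L_j(w)$ for all $j$, with strict inequality whenever $w\notin F_j$.
\end{itemize}
Consequently, the set of special sentences true in all complete pairs is decidable.
\end{theorem}

\begin{proof}
(iii)$\Rightarrow$(i) By Theorem~\ref{T:Duality}, we may assume that $G=\GG(K)$ and $\overline G=\Aff(K)$. If $F_j\neq\emptyset$, let $\lambda_j$ be a rational form defining it. After multiplying the $j$-th inequality by a positive integer, $\lambda_j$ has integer coefficients.

Let $z$ and $\xi$ satisfy the premise of \eqref{Eq:Normal}, and put $q_j=L_j(z,\xi)$. Put $a_j=\lambda_j(z)\in G$ if $F_j\neq\emptyset$, and let $a_j$ be an integer constant below $q_j$ otherwise. We check that this system is locally solvable.

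Let $s\in\de K$ have finite degree $d$. Apply (iii) to $w=(d\,z(s),d\,\xi(s))$. The resulting vector $v/d$ is good at $s$, because $w\in F_j$ implies $q_j(s)=a_j(s)$. Next, the set of those $w$ for which the inequalities $\ell_j(v)\leq L_j(w)$ have a real solution is a closed convex cone. By (iii), it contains the integer points of $P$, hence all of $P$. This takes care of the points of infinite degree. Theorem~\ref{T:System} now gives $y$.\smallskip

(i)$\Rightarrow$(ii) is trivial.\smallskip

(ii)$\Rightarrow$(iii) Suppose that (iii) fails. For each of the finitely many tuples of contact faces, choose a point of $P\cap(\ZZ^n\times\RR^p)$ at which no suitable $v$ exists. List these points as $w_1,\ldots,w_N$. For each nonempty $T\subseteq\{1,\ldots,N\}$, put
\[
w_T=\sum_{i\in T}w_i=(z_T,\xi_T).
\]
For each $j$, choose $\xi_{T,j}$ with $(z_T,\xi_{T,j})\in P$ and $L_j(z_T,\xi_{T,j})<L_j(w_T)$, if there is one. Otherwise put $\xi_{T,j}=\xi_T$.

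Let $\Omega$ consist of the numbers $1,\ldots,N$ and all triples $(T,j,\nu)$ with $\nu\in\NN$. Let $V$ be the space of all $f\colon\Omega\to\RR$ such that
\[
\lim_{\nu\to\infty}f(T,j,\nu)=\sum_{i\in T}f(i)\qquad\text{for all }T\text{ and }j,
\]
ordered pointwise. Let $G$ be its subgroup of integer-valued functions. An order-unit is given by $u(i)=1$ and $u(T,j,\nu)=|T|$.

For $f\in G$, the sequences above are eventually constant. So $G$ is an increasing union of simplicial groups, and hence a countable dimension group. It is Archimedean and norm-discrete. The space $V$ is norm-complete, and $\QQ\cdot G$ is dense in it. Thus $\phi$ extends to a unit-preserving linear isometry from $V$ onto $\overline G$, and such an isometry is an order-isomorphism.

Define $w\colon\Omega\to P$ by
\[
w(i)=w_i,\qquad
w(T,j,\nu)=\bigl(z_T,\ \xi_T+\tfrac1\nu(\xi_{T,j}-\xi_T)\bigr).
\]
Then $w\in G^n\times V^p$. By (ii), there is $y\in G^k$ with $\ell_j(y)\leq L_j(w)$ for all $j$. Put $T_j=\{i\leq N\colon\ell_j(y(i))=L_j(w_i)\}$.\smallskip

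\noindent{\bf Claim.} {\sl For each $j$, some contact face $F_j$ for $L_j$ contains all the points $w_i$ with $i\in T_j$.}\smallskip

\noindent{\it Proof of Claim.} We may assume that $T=T_j$ is nonempty. For large $\nu$ we have $y(T,j,\nu)=\sum_{i\in T}y(i)$, so that
\[
L_j(w_T)=\ell_j(y(T,j,\nu))\leq L_j(w(T,j,\nu)).
\]
By the choice of $\xi_{T,j}$, it follows that $w_T$ minimizes $L_j$ on $\{(z,\xi)\in P\colon z=z_T\}$. By linear programming duality, there is a form $\lambda$ with $\lambda(z)\leq L_j(z,\xi)$ on $P$ and $\lambda(z_T)=L_j(w_T)$. The corresponding contact face contains $w_T$, hence all its summands.\qed~Claim.\smallskip

Let $w_i$ be the point chosen for the tuple $(F_1,\ldots,F_r)$. By the Claim, $v=y(i)$ satisfies the requirement of (iii) at $w_i$, a contradiction.\smallskip

Finally, for a fixed tuple of contact faces, the requirement in (iii) is a first-order sentence about the ordered group $\RR$ with a predicate for $\ZZ$. The theory of this structure is decidable \cite{Weis}. Together with \ref{Pa:Normal}, this gives the algorithm.
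\end{proof}

\begin{example}
Consider the sentence stating that, for $a,b\in G$ and $\xi\in\overline G$ with $0\leq a,b\leq\xi$, there is $y\in G$ with $a,b\leq y\leq\xi$. At both points $(1,0,1)$ and $(0,1,1)$, the inequality $y\leq\xi$ must be an equality. No contact face contains both, since a form with $\lambda(1,0)=\lambda(0,1)=1$ exceeds $\xi$ at $(1,1,1)$. So the sentence fails, which recovers \cite[Example 2.8]{Wehr97}.

On the other hand, for each $m\in\NN$ there is always $y\in G$ with $a,b\leq y$ and $my\leq(m+1)\xi$. In (iii), take $v=\max\{a,b\}$, with the contact face $P$ for the first two inequalities and the contact face given by $\lambda=0$ for the third.
\end{example}

The second problem of \cite{Wehr97} concerns a special sentence about intervals, that is, nonempty upward directed lower subsets of $G$. A commutative monoid satisfies SD if, whenever $a_0+a_1+c=b+c$, there are decompositions $b=b_0+b_1$ and $c=c_0+c_1$ with $a_i+c_i=b_i+c_i$ for $i=0,1$. The problem asks whether SD always holds for the countably generated positive intervals of an Archimedean norm-complete dimension group with order-unit, and for the norm-closures of these intervals.

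\begin{examplepf}\label{E:SD}
Let $G$ be the group of eventually constant sequences of integers, with order-unit $1$. Then SD fails in both monoids of intervals.
\end{examplepf}

\begin{proof}
Since $G$ is countable and norm-discrete, each of the two monoids consists of all positive intervals. Taking suprema identifies this monoid with that of the lower semicontinuous functions from the compact space $\NN\cup\{\infty\}$ to $\{0,1,\ldots,+\infty\}$.

Let $a_0$ and $a_1$ be the characteristic functions of the even and the odd elements of $\NN$. Put $b=1$, and let $c(n)=n$ for $n\leq\infty$. Then $a_0+a_1+c=b+c$. Suppose that $b_i$ and $c_i$ are as in SD. Since $b_0$ and $1-b_0$ are both lower semicontinuous, $b_0$ is eventually constant. But $c_0$ is finite on $\NN$, so $b_0=a_0$ on $\NN$, a contradiction.
\end{proof}

\begin{problem}\label{Pb:Local}
Let $M$ be a $\|\cdot\|_2$-separable factorial tracially complete C*-algebra, in the sense of \cite{CCEGSTW}, possibly with finite-dimensional fibres. Suppose that every finite subset of $M$ can be approximated in $\|\cdot\|_2$ from a finite-dimensional subalgebra. Is $M$ the uniform tracial completion of an AF algebra, so that Theorem~\ref{T:Algebras} applies to it?
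\end{problem}

\begin{problem}
Is the set of special sentences true in the monoids of countably generated positive intervals of all dimension groups decidable?
\end{problem}

\end{document}
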